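# The paramagnetic phase and its boundary for the Orthogonally Constrained Heisenberg Model on random regular graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $D$-component unit spins on a random $K$-regular graph, with interaction $(S_i\cdot S_j)^2$. The linear stability analysis of this model finds no instability of the paramagnet up to $K_L=(D^2+2)/3$. We prove that the true critical connectivity lies between $D$ and $D+(1+o(1))D/(2\log D)$. For large $D$ and $K/D\to\kappa>1$, we prove that the critical temperature is asymptotic to $2(K-D)/D^2$. The paramagnetic free energy is exact above it, and we compute the free energy below it to leading order in $D$. For $K>K_L$ and large $D$, the critical temperature exceeds the instability line by a factor of order at least $\sqrt{D\log D}$. The main tool is the sharp inequality for the Funk transform, used in an auxiliary dimension.

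## 1 Introduction

The cavity method [2] has produced detailed phase diagrams for frustrated discrete spins on sparse random graphs, notably for the anti-ferromagnetic Potts model [3]. Continuous spins are much less understood.

The Orthogonally Constrained Heisenberg Model is a continuous relative of that Potts model. Its zero-energy states are the orthogonal vector colorings of the graph [4]. Let $D,K\ge3$, let $\sigma$ be the uniform probability measure on the unit sphere of $\mathbb R^D$, and let $G$ be a uniformly random $K$-regular graph on $N$ vertices. With $\beta=1/T$, put
$$H_G=\sum_{\langle ij\rangle}(S_i\cdot S_j)^2,\qquad Z_G=\int e^{-\beta H_G}\,d\sigma^{N},\qquad F_N=\frac1N\,\mathbb E\log Z_G .$$
We write $F^-$ and $F^+$ for the lower and upper limits of $F_N$. The limit $N\to\infty$ is always taken first, at fixed $D,K,\beta$. The paramagnetic value is
$$F_{\rm p}=\frac K2\log a(\beta),\qquad a(\beta)=\int e^{-\beta(x\cdot y)^2}\sigma(dy).$$
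We call the paramagnet *exact* if $F^-=F^+=F_{\rm p}$. The critical temperature $T_c$ is the infimum of the $T$ such that it is exact at all higher temperatures.

Concetti [1] obtained $F_{\rm p}$ by replicas and found two linear instabilities, at temperatures $T_4$ and $T_{22}$. They give a lower estimate of the transition temperature, which vanishes for $K\le K_L=(D^2+2)/3$ and is $O(\sqrt K/D^2)$ beyond. That paper leaves open where the paramagnet is exact, and what the free energy of the ordered phase is. It expects no transition below $K_L$ when $D\le11$.

Two other works are close. Yoshino [5] studied the regime $K\propto D\to\infty$ by replicas, for a family of potentials that includes the quadratic one, with collinear and overlap order parameters. Kunszenti-Kovács, Lovász and Szegedy [6] constructed measures on exact orthogonal colorings of graphs of degree below $D$. We know of no earlier rigorous determination of the transition.

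Let $r_K$ be the least integer $r$ with $K<2(r-1)\log(r-1)$, so that $r_K\sim K/(2\log K)$. By [7], $G$ is $r_K$-colorable with probability tending to one. We prove the following.

**(I)** For every $D\ge3$, $T_c=0$ if $K\le D$, and $T_c>0$ if $K>D-2+\min(r_K,D)$.

**(II)** For each $\varepsilon>0$ there is $D_0$ such that, for $D\ge D_0$, the paramagnet is exact whenever
$$K\le(1-\varepsilon)\Big(D+\frac{D^2}{2\beta}\Big).$$

**(III)** Fix $\kappa_0>1$. Let $D\to\infty$ with $K\ge\kappa_0D$ and $K=o(D\log D)$. Then
$$T_c=(1+o(1))\,T_*,\qquad T_*=\frac{2(K-D)}{D^2}.$$
Moreover, uniformly in $\tau=T_*/T\ge1$,
$$F^\pm=-\frac K4\log\frac{K}{K-D}-\frac D4\log\tau+o(D)\,(1+\log\tau).\tag{1}$$

**(IV)** There are absolute constants $c,C>0$ such that, for $D\ge C$ and $K\ge CD$,
$$T_c\ge c\,\min\Big\{\frac K{D^2},\ \frac{\sqrt{K\log D}}{D^{3/2}}\Big\}.$$

Section 2 reduces exactness to an operator inequality. Section 3 proves that inequality and an upper bound valid at all temperatures. Section 4 constructs ordered states, completes the proofs, and compares the results with the instability lines.

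## 2 The free energy functional

In this section we control the free energy by a norm of the edge operator.

### 2.1 The single edge

Let $W=W_\beta$ be the operator with kernel $e^{-\beta t^2}$, where $t=x\cdot y$, and let $U=W/a$. On spherical harmonics of degree $l$, $U$ acts as a number $\lambda_l\in[-1,1]$, which vanishes for odd $l$. The lines $T_4$ and $T_{22}$ are given by $(K-1)\lambda_4=1$ and $(K-1)\lambda_2^2=1$.

Under $\sigma$, the variable $t$ has density proportional to $(1-t^2)^{(D-3)/2}$. Let $[\,\cdot\,]$ be its average with the additional weight $e^{-\beta t^2}$. Integrating the derivative of $t(1-t^2)^{(D-1)/2}e^{-\beta t^2}$ gives
$$(D+2\beta)[t^2]=1+2\beta[t^4].$$
The weight decreases with $t^2$, so $0\le[t^4]\le 3/(D(D+2))$. Since $[t^2]=-(\log a)'$ and $\lambda_2=(D[t^2]-1)/(D-1)$, we obtain
$$0\le-\log a-\tfrac12\log(1+2\beta/D)\le 3\beta/D^2,\tag{2}$$
$$\frac\theta{D+2}\le-\lambda_2\le\frac{\theta}{D-1},\qquad \theta=\frac{2\beta}{D+2\beta}.\tag{3}$$

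### 2.2 Moments of the partition function

Write $q^*=q/(q-1)$, and let $\|W\|_{(q)}$ be the norm of $W:L^{q^*}\to L^q$. The use of these norms for moments on random regular graphs is due to Galanis, Štefankovič, Vigoda and Yang [8]. We derive the form needed here.

We work in the configuration model. A switching of two edges changes $\log Z$ by at most $2\beta$. Hence deviations of $\log Z$ from its mean by $\eta N$ have probability exponentially small in $N$ [9]. The graph is simple with probability bounded below, so the change of ensemble does not affect $F^\pm$.

Divide the sphere into finitely many small cells $\alpha$, of measures $\sigma_\alpha>0$, and replace the kernel by its cell averages $w_{\alpha\alpha'}$. This changes $N^{-1}\log Z$ by an arbitrarily small amount. It preserves $W1=a$ and does not increase $\|W\|_{(K)}$.

A uniform pairing is obtained by listing the half-edges in random order and joining consecutive ones. Summing over the cell occupation numbers $\mathbf n=(n_\alpha)$, in multi-index notation,
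$$\mathbb EZ=\sum_{\mathbf n}\binom N{\mathbf n}\sigma^{\mathbf n}\binom{KN}{K\mathbf n}^{-1}\operatorname{coeff}_{z^{K\mathbf n}}\Big(\sum w_{\alpha\alpha'}z_\alpha z_{\alpha'}\Big)^{KN/2}.\tag{4}$$
Put $\nu=\mathbf n/N$, $f_\alpha=(\nu_\alpha/\sigma_\alpha)^{1/K^*}$ and $z_\alpha=\sigma_\alpha f_\alpha$, so that $\|f\|_{K^*}=1$. The coefficient is at most $\langle f,Wf\rangle^{KN/2}z^{-K\mathbf n}$. By Stirling's formula, the remaining factors equal
$$e^{o(N)}(\sigma/\nu)^{\mathbf n}\nu^{K\mathbf n}=e^{o(N)}z^{K\mathbf n}.$$
There are polynomially many terms, so $\mathbb EZ\le e^{o(N)}\|W\|_{(K)}^{KN/2}$. Jensen's inequality gives
$$F^+\le\frac K2\log\|W\|_{(K)}.\tag{5}$$

Now suppose $\|W\|_{(K)}=a$. The square $Z^2$ is a partition function with operator $W\otimes W$. Since $K^*\le K$, Minkowski's integral inequality gives $\|W\otimes W\|_{(K)}\le a^2$. Thus $\mathbb EZ^2\le e^{o(N)}a^{KN}$.

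For a lower bound on $\mathbb EZ$, keep one term of (4) with $\mathbf n=N\sigma+O(1)$. It equals $e^{o(N)}a^{KN/2}$ times the probability that $KN/2$ independent pairs, of law $w_{\alpha\alpha'}\sigma_\alpha\sigma_{\alpha'}/a$, have total cell counts $K\mathbf n$. This probability is $e^{-o(N)}$, because those counts can be realized by pair counts within $O(1)$ of their means.

The Paley–Zygmund inequality now gives $Z\ge e^{-o(N)}a^{KN/2}$ with probability $e^{-o(N)}$. Concentration transfers this bound to the mean of $\log Z$. Refining the cells, we conclude:
$$\|U\|_{(K)}\le1\quad\Longrightarrow\quad\text{the paramagnet is exact.}\tag{6}$$

## 3 Global stability of the paramagnetic solution

In this section we verify criterion (6). The Funk transform $Rf(\xi)$ is the mean of $f$ over the great sphere orthogonal to $\xi$. On the unit sphere of $\mathbb R^n$, $n\ge3$, with its probability measure,
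$$\|Rf\|_n\le\|f\|_{n^*}.\tag{7}$$
This is the functional form of Busemann's intersection inequality; see [10, Section 3.1].

### 3.1 Connectivity $K\le D$

The Funk transform of $(\,\cdot\,y)^{2k}$ at $x$ is $b_k(1-t^2)^k$, where $b_k>0$ decays polynomially in $k$. Since
$$e^{-\beta t^2}=e^{-\beta}\sum_k\frac{\beta^k}{k!}(1-t^2)^k,$$
we have $U=RM$, where $M$ has a nonnegative kernel depending only on $t$. From $U1=1$ we get $M1=1$, so $M$ contracts every $L^p$. For $K\le D$, (7) then yields
$$\|Uf\|_K\le\|RMf\|_D\le\|f\|_{D^*}\le\|f\|_{K^*}.$$
By (6), this proves the first half of (I).

### 3.2 Lifting to a higher dimension

Let $n\ge D+4$ and $\omega>0$. Take independent centered Gaussian vectors $X,Y\in\mathbb R^n$ with covariance $\Sigma=\operatorname{diag}(\omega I_D,I_{n-D})$. Let $x,y$ be the directions of their first $D$ coordinates; these have law $\sigma$. For continuous $f,g\ge0$ we evaluate
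$$I=\mathbb E\big[\delta(X\cdot Y)f(x)g(y)\big]$$
in two ways. Here $\delta(X\cdot Y)\,dX\,dY$ is the coarea measure on the quadric $X\cdot Y=0$. Let $\gamma_n$ be the mean inverse length of a standard Gaussian vector in $\mathbb R^n$.

First use polar coordinates. Put $h(\xi)=(\xi\cdot\Sigma^{-1}\xi)^{-1/2}$, so that the direction $\xi$ of $X$ has density $(\det\Sigma)^{-1/2}h^n$. The delta function removes one power of each radius, and the radial integrals give
$$I=\frac{\gamma_n}{\sqrt{2\pi}\,\det\Sigma}\,\big\langle fh^{n-1},R(gh^{n-1})\big\rangle .$$
The constant is fixed by the case $\Sigma=I_n$, $f=g=1$. Since $\|fh^{n-1}\|_{n^*}=(\det\Sigma)^{1/(2n^*)}\|f\|_{n^*}$, inequality (7) implies
$$I\le\frac{\gamma_n}{\sqrt{2\pi}}\,\omega^{-D/n}\|f\|_{n^*}\|g\|_{n^*}.$$

Next write $X=(\sqrt\omega\,\rho x,X')$ and $Y=(\sqrt\omega\,\rho'y,Y')$, where $\mathbb E\rho^2=\mathbb E\rho'^2=D$. Integration over $Y'$ gives
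$$I=\frac1{\sqrt{2\pi}}\,\mathbb E\Big[\frac{f(x)g(y)}{|X'|}\exp\Big(-\frac{\omega^2\rho^2\rho'^2t^2}{2|X'|^2}\Big)\Big].$$
Under the weight $|X'|^{-1}/\gamma_{n-D}$, the variable $|X'|^2$ is chi-square with $n-D-1$ degrees of freedom. Its inverse has mean $1/(n-D-3)$. Jensen's inequality, at fixed $x,y$, gives
$$I\ge\frac{\gamma_{n-D}}{\sqrt{2\pi}}\,\langle f,W_{\omega^2\beta_n}g\rangle,\qquad \beta_n=\frac{D^2}{2(n-D-3)}.$$

The sequence $\gamma_n$ decreases and satisfies $\gamma_n\gamma_{n+1}=1/(n-1)$. Hence $1/(n-1)\le\gamma_n^2\le1/(n-2)$. Choosing $\omega^2=\beta/\beta_n$, we find, for every $\beta>0$,
$$\|W_\beta\|_{(n)}\le\Big(\frac{n-D-1}{n-2}\Big)^{1/2}\Big(\frac{\beta_n}\beta\Big)^{D/(2n)}.\tag{8}$$

### 3.3 Exactness up to the transition line

Criterion (6) allows no loss, whereas (8) has a small one. We now remove it.

Fix $0<\varepsilon<1$ and assume the hypothesis of (II), which reads $K\theta\le(1-\varepsilon)D$. By Section 3.1 we may suppose $K>D$. In this subsection $C$ depends only on $\varepsilon$, and $D$ is large in terms of $\varepsilon$.

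Put $b=\beta/D^2$. The hypothesis gives
$$b\le\frac1{2\varepsilon D},\qquad Kb\le\frac1\varepsilon,\qquad a\ge e^{-\beta/D}\ge\frac1C .$$
Let $m=\lceil 1/(2b)\rceil\ge\varepsilon D$ and $n=D+3+m$. Then $n\ge K/(1-\varepsilon)$ and $\beta_n\le\beta\le D^2/(2m-2)$. From (2) and (8),
$$n\log\|U\|_{(n)}\le\frac n2\log\frac{m+2}{m-1}+\frac{3n}{2(m-1)}\le C.\tag{9}$$

*The maximizers.* Let $\Lambda=\|U\|_{(K)}\ge1$. The operator is compact and has a positive kernel. So $\Lambda=\langle f,Ug\rangle$ for some $f,g\ge0$ of unit $L^{K^*}$ norm. Equality in Hölder's inequality gives $f=(Ug/\Lambda)^{K-1}$, and likewise with $f$ and $g$ exchanged. As $n^*\le K^*$, (9) implies
$$\int f^{\,n/(K-1)}\le\|Ug\|_n^n\le C.$$
Thus $\|f\|_{1+\varepsilon}\le C$. Also $1\le\int f\int f^{2K^*-1}$ by Cauchy–Schwarz, and $2K^*-1\le1+\varepsilon$, so $\int f\ge1/C$.

The probability densities $u=f/\int f$ and $v=g/\int g$ are therefore bounded by $C$ in $L^{1+\varepsilon}$. Put $\mathcal E(u)=\int u\log u$ and $\mathcal E=\mathcal E(u)+\mathcal E(v)$. Jensen's inequality gives $\|u\|_{K^*}\ge e^{\mathcal E(u)/K}$, so
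$$\Lambda\le e^{-\mathcal E/K}\langle u,Uv\rangle.\tag{10}$$
Write $U=P_0+\lambda_2P_2+U_{>2}$, where $P_l$ projects on the harmonics of degree $l$.

*The quadrupolar term.* Let $\Sigma_u=D\int xx^{\mathsf T}u\,d\sigma$, a positive definite matrix of trace $D$. The kernel of $P_2$ is $\frac{D+2}2(Dt^2-1)$, so
$$\langle u,P_2v\rangle=\frac{D+2}{2D}\big(\operatorname{tr}\Sigma_u\Sigma_v-D\big).$$
Multiply a point of law $u\sigma$ by the length of an independent standard Gaussian vector in $\mathbb R^D$. The result has covariance $\Sigma_u$ about the origin, and relative entropy $\mathcal E(u)$ with respect to the standard Gaussian. Gaussians maximize entropy at given second moments, so $\mathcal E(u)\ge-\frac12\log\det\Sigma_u$. The eigenvalues of $\Sigma_u\Sigma_v$ are positive, and hence
$$\mathcal E\ge-\tfrac12\log\det(\Sigma_u\Sigma_v)\ge\tfrac12\big(D-\operatorname{tr}\Sigma_u\Sigma_v\big).$$
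With (3), this gives
$$\lambda_2\langle u,P_2v\rangle\le\frac{\theta(D+2)}{D(D-1)}\,\mathcal E\le\frac{1-\varepsilon/2}{K}\,\mathcal E.\tag{11}$$

*The higher harmonics.* Here we combine small eigenvalues with hypercontractivity, as Klartag and Regev did for the Funk transform [11].

Fix an integer $L\ge1$. The Taylor polynomial of $e^{-\beta t^2}$ of degree $2L$ in $t$ has error at most $(\beta t^2)^{L+1}$. The $L^2(\sigma)$ norm of this error is at most $C_L(\beta/D)^{L+1}$. For $l\ge2L+2$, the harmonics of degree $l$ have dimension at least $(D-1)^{2L+2}/(2L+2)!$. Parseval's identity and $a\ge1/C$ therefore give
$$\sup_{l>2L}|\lambda_l|\le C_L\,b^{L+1},\tag{12}$$
where $C_L$ depends only on $L$ and $\varepsilon$.

A homogeneous harmonic polynomial $Y$ of degree $l$ belongs to the $l$-th Wiener chaos. Gaussian hypercontractivity [12] gives $\|Y\|_q\le(q-1)^{l/2}\|Y\|_2$ for $q\ge2$. The same bound holds on the sphere, since the radial factor has larger $L^q$ norm than $L^2$ norm. By duality, $\|P_l\|_{(q)}\le(q-1)^l$.

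Take $q=2+2/\varepsilon$ and $L=\lceil2q\rceil$, and let $U_{>2L}=U-\sum_{l\le2L}\lambda_lP_l$. The kernel of $U$ is bounded by $C$, so $\|U_{>2L}\|_{(2q)}\le C$. By (12), $\|U_{>2L}\|_{(2)}\le Cb^{L+1}$. Riesz–Thorin interpolation gives
$$\|U_{>2L}\|_{(q)}\le Cb^{(L+1)/(q-1)}\le Cb^2.$$
The finitely many degrees $4\le l\le2L$ also contribute at most $Cb^2$, by (12) with $L=1$. Hence $\|U_{>2}\|_{(q)}\le Cb^2\le C/(KD)$.

Finally, $1/q^*=1/2+1/(2+2\varepsilon)$. Hölder's inequality and the Hellinger bound $\|\sqrt u-1\|_2^2\le\mathcal E(u)$ give
$$\|u-1\|_{q^*}\le\|\sqrt u-1\|_2\,\|\sqrt u+1\|_{2+2\varepsilon}\le C\sqrt{\mathcal E(u)}.$$
Since $U_{>2}$ annihilates constants,
$$|\langle u,U_{>2}v\rangle|\le \frac{C\,\mathcal E}{KD}.\tag{13}$$

For large $D$, (11) and (13) imply $\langle u,Uv\rangle\le1+\mathcal E/K$. Then (10) gives $\Lambda\le1$, and (6) proves (II).

## 4 Ordered phase, free energy and transition line

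In this section we construct states that beat the paramagnet. We will use the elementary cap estimate, for $\xi$ uniform on the unit sphere of $\mathbb R^r$, $r\ge2$:
$$\mathbb P(1-\xi_1^2\le\eta)\ge\frac{\eta^{(r-1)/2}}{2r},\qquad0<\eta\le1.\tag{14}$$
It follows from the Beta$(\frac{r-1}2,\frac12)$ law of $1-\xi_1^2$, whose normalizing integral is at most $\pi$.

### 4.1 Colored states

Let $c(i)$ be a proper coloring of $G$ with $r$ colors, where $2\le r<D$, and put $d=D-r$. Write
$$S_i=\big(\sqrt{1-\rho_i^2}\;\xi_i,\ \rho_iz_i\big)\in\mathbb R^r\times\mathbb R^d.$$
Under $\sigma$, the unit vectors $\xi_i,z_i$ are uniform, $\rho_i^2$ has law Beta$(d/2,r/2)$, and all are independent.

For $s,\eta\in(0,1]$, restrict the integral to
$$\rho_i^2\le s,\qquad 1-(\xi_i\cdot e_{c(i)})^2\le\eta\qquad\text{for all }i.$$
The first event has probability at least $s^{d/2}$, by rescaling the Beta integral. Given the second, $\xi_i$ has mean zero and a diagonal second-moment matrix. Its entries other than the $c(i)$-th are at most $\eta/(r-1)$. Adjacent vertices have different colors, so averaging over $\xi,\rho$ at fixed $z$ gives
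$$\mathbb E(S_i\cdot S_j)^2\le s^2(z_i\cdot z_j)^2+\frac{2\eta}{r-1}.$$
Jensen's inequality at fixed $z$ now compares the model with itself in dimension $d$:
$$\frac1N\log Z_G^{(D)}(\beta)\ge\frac1N\log Z_G^{(d)}(\beta s^2)+\frac d2\log s+\frac{r-1}2\log\eta-\frac{\beta K\eta}{r-1}-\log 2r.\tag{15}$$
We use this with $r=r_K$. Graphs that are not $r_K$-colorable do not affect $F^\pm$, since $|\log Z_G|\le\beta KN/2$.

### 4.2 Critical connectivity

Fix $D$ and $K$, and let $\beta\to\infty$. Then $F_{\rm p}=-\frac K4\log\beta+O(1)$.

If $r_K<D$, take $s=\beta^{-1/2}$ and $\eta=1/\beta$ in (15). This gives
$$F^-\ge-\frac{D+r_K-2}4\log\beta-O(1),$$
so $T_c>0$ when $K>D+r_K-2$.

For $K>2D-2$, constraint counting suffices. Suppose $T_c=0$. Since $\log Z\le-\beta\min H$ and $F_{\rm p}/\beta\to0$, we have $\mathbb E\min H=o(N)$. Restrict every spin to distance $\beta^{-1/2}$ from its position in a ground state. On this set $H\le2\min H+4KN/\beta$. Therefore $F^-\ge-\frac{D-1}2\log\beta-O(1)$, contradicting $F^-=F_{\rm p}$ for large $\beta$. This completes the proof of (I).

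Let $K_c$ be the largest connectivity with $T_c=0$. From (I) and $r_K\sim K/(2\log K)$,
$$D\le K_c\le D+(1+o(1))\frac{D}{2\log D}.$$

The improvement is already visible for small $D$. We have $r_K=5,6,7$ on the ranges $7\le K\le11$, $12\le K\le16$ and $17\le K\le21$, respectively. This gives:

| $D$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|
| First $K$ with a linear instability [1] | 4 | 7 | 10 | 13 | 18 | 23 | 28 | 35 | 42 |
| $T_c>0$ proved for all $K$ from | 5 | 7 | 9 | 10 | 11 | 13 | 14 | 15 | 16 |

For $6\le D\le11$ there is thus a transition strictly below $K_L$, contrary to the expectation in [1].

### 4.3 Transition line and low-temperature free energy

Assume the hypotheses of (III). Put $\beta_*=1/T_*$ and $\beta=\tau\beta_*$, with $\tau\ge1$.

Apply (5) and (8) with $n=K$. Since $\beta_K/\beta_*=1+O(1/D)$,
$$F^+\le-\frac K4\log\frac K{K-D}-\frac D4\log\tau+O(1).$$

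For the lower bound, note that $r=r_K=o(D)$. Fix a small $\varepsilon>0$, and in (15) choose
$$\beta s^2=\beta_0:=(1-\varepsilon)\beta_*,\qquad \eta=\frac{r^2}{\beta K}.$$
As $\beta K$ is of order $\tau D^2$, we have $\eta\le1$. The last three terms of (15) are bounded in absolute value by
$$O\big(r\log(D/r)+r\log\tau\big)=o(D)(1+\log\tau).$$
Furthermore,
$$d+\frac{d^2}{2\beta_0}\ge(1-o(1))\big(K+\varepsilon(K-D)\big),$$
and $K-D\ge(1-1/\kappa_0)K$. So (II) applies to the $d$-component model at $\beta_0$. By (2), its free energy is at least
$$-\frac K4\log\Big(1+\frac{2\beta_*}d\Big)-O(1)=-\frac K4\log\frac K{K-D}-O(r).$$
Finally, $\frac d2\log s\ge\frac D4\log\frac{1-\varepsilon}\tau$. Letting $D\to\infty$ and then $\varepsilon\to0$ proves (1).

For fixed $\tau>1$ and $\kappa=K/D$, equations (1) and (2) give
$$F^--F_{\rm p}\ge\frac D4\Big[\kappa\log\Big(1+\frac{\tau-1}\kappa\Big)-\log\tau-o(1)\Big].$$
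The expression $\kappa\log(1+(\tau-1)/\kappa)$ increases strictly with $\kappa$ and equals $\log\tau$ at $\kappa=1$. So the right side is positive for large $D$, and $T_c\ge(1-o(1))T_*$. The reverse inequality follows from (II). This proves (III).

The leading term of (1) corresponds to an energy $DT/4$ per spin. Its specific heat is $D/4$, compared with $D^2/(4K)$ just above the transition.

By (3), $T_*$ is asymptotically the *modulation line* $(K-1)|\lambda_2|=1$. In [1] this line is discarded, because loops forbid two-sublattice order. However, (15) shows that order on $o(D)$ sublattices costs almost nothing more than order on two. The modulation line thus reappears as the true transition at large $D$.

### 4.4 High connectivity

To prove (IV), we use $D$ colors and allow some monochromatic edges. The coloring is built by a two-round rule in the spirit of Shearer [13].

Select each vertex independently with probability $1/2$, and color the selected vertices uniformly at random. Each remaining vertex takes a color that is least frequent among its selected neighbors, with ties broken uniformly.

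Consider an edge in no triangle. If both or neither of its ends are selected, it is monochromatic with probability $1/D$. The expected number of triangles is $O(1)$.

At an unselected vertex, the color counts $n_1,\dots,n_D$ are cells of a multinomial distribution. Each is binomial with mean $\mu=K/(2D)$. The expected number of monochromatic edges is therefore
$$N\Big(\frac K{2D}-\Delta\Big)+O(1),\qquad \Delta=\tfrac12\big(\mu-\mathbb E\min_c n_c\big).$$

We use the reverse Chernoff bound [14]. For a binomial variable $B$ with mean $\mu$ and success probability at most $1/2$,
$$\mathbb P\big(B\le(1-\zeta)\mu\big)\ge e^{-9\zeta^2\mu}\qquad\text{if }0<\zeta\le\tfrac12\text{ and }\zeta^2\mu\ge3.$$
Take $\zeta=\min\{\frac12,\frac13\sqrt{\log D/\mu}\}$, which is admissible when $D$ and $K/D$ are large. The probability is then at least $1/D$.

Multinomial counts are negatively associated [15]. Hence $\min_cn_c\le(1-\zeta)\mu$ with probability at least $1-1/e$. The average $\bar n$ of the counts satisfies $\bar n\ge\min_cn_c$, $\mathbb E\bar n=\mu$ and $\mathbb E|\bar n-\mu|\le\sqrt K/(2D)$. It follows that
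$$2\Delta\ge(1-1/e)\zeta\mu-\frac{\sqrt K}{2D}\ge\frac{\zeta\mu}2 .$$
Thus $\Delta\ge c\min\{K/D,\sqrt{K\log D/D}\}$ for an absolute constant $c>0$.

Now restrict $S_i$ to the set $(S_i\cdot e_{c(i)})^2\ge1/2$, which has measure at least $e^{-D}$ by (14). On this set the second-moment matrix is $(1-m)I/D+m\,e_{c(i)}e_{c(i)}^{\mathsf T}$, with $m\ge1/4$. Therefore
$$\mathbb E(S_i\cdot S_j)^2=\frac1D+m^2\Big(\mathbf 1_{c(i)=c(j)}-\frac1D\Big).$$
Jensen's inequality and (2) give, respectively,
$$F^-\ge-D-\frac{\beta K}{2D}+\frac{\beta\Delta}{16},\qquad F_{\rm p}\le-\frac{\beta K}{2D}+\frac{\beta^2K}{2D^2}.$$
Choose $\beta=48D/\Delta$. The last term is $O(\max\{D^2/K,\,D/\log D\})$, so it is at most $D$ under the hypotheses of (IV). Then $F^-\ge F_{\rm p}+D$, and $T_c\ge\Delta/(48D)$. This proves (IV).

For $K>K_L$ and large $D$, this bound exceeds the instability line by a factor of order at least $\sqrt{D\log D}$.

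### 4.5 Character of the anti-ferromagnetic instability

We add an observation for every $D\ge3$. It concerns only the replica symmetric functional
$$\Phi(f)=\frac K2\log\frac{\langle f,Wf\rangle}{\|f\|_{K^*}^2},\qquad \Phi(1)=F_{\rm p}.$$
Its stationary points solve $f\propto(Wf)^{K-1}$, the mean field equation of [1].

Let $Y$ be the zonal harmonic of degree four with $\|Y\|_2=1$, positive at the pole. Then $\int Y^3>0$, by Dougall's linearization formula [16]. Expanding in $\eta$,
$$\frac2K\big(\Phi(1+\eta Y)-F_{\rm p}\big)=\Big(\lambda_4-\frac1{K-1}\Big)\eta^2+\frac{K-2}{3(K-1)^2}\,\eta^3\!\int Y^3+O(\eta^4).$$
At $T_4$ this is positive for small $\eta>0$. By continuity, $\sup\Phi>F_{\rm p}$ also slightly above $T_4$.

This is Landau's cubic-invariant argument. It shows that, even in the replica symmetric theory, the paramagnet stops being optimal before $T_4$ is reached. In that theory it cannot end in a continuous transition at $T_4$.

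## 5 Conclusion

The paramagnet is exact at all temperatures for $K\le D$, and the critical connectivity is asymptotic to $D$ rather than $D^2/3$. For $\kappa_0D\le K=o(D\log D)$, we have found the transition line and the free energy on both sides of it, as $D\to\infty$. Statements (II) and (IV) also determine $T_c$ up to constants for $CD\le K\le D\log D$.

Several questions remain. For $K\gg D\log D$, our upper and lower bounds on $T_c$ do not match. At fixed small $D$ we have not located the transition line; in particular, $T_c>0$ for $D=3$, $K=4$ remains a prediction of [1]. Finally, (1) determines the free energy of the ordered phase, but not the structure of its Gibbs states.

## References

1. F. Concetti, *The replica symmetric solution for Orthogonally Constrained Heisenberg Model on Bethe lattice*, arXiv:1604.08190.
2. M. Mézard, G. Parisi, *The Bethe lattice spin glass revisited*, Eur. Phys. J. B 20 (2001).
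3. L. Zdeborová, F. Krzakala, *Phase transitions in the coloring of random graphs*, Phys. Rev. E 76 (2007).
4. G. Haynes et al., *Orthogonal vector coloring*, Electron. J. Combin. 17 (2010).
5. H. Yoshino, *Disorder-free spin glass transitions and jamming in exactly solvable mean-field models*, arXiv:1704.01216.
6. D. Kunszenti-Kovács, L. Lovász, B. Szegedy, *Random homomorphisms into the orthogonality graph*, arXiv:2105.03657.
7. G. Kemkes, X. Pérez-Giménez, N. Wormald, *On the chromatic number of random d-regular graphs*, arXiv:0812.2937.
8. A. Galanis, D. Štefankovič, E. Vigoda, *Inapproximability for antiferromagnetic spin systems in the tree non-uniqueness region*, arXiv:1305.2902; with L. Yang, *Ferromagnetic Potts model: refined #BIS-hardness and related results*, arXiv:1311.4839.
9. N. Wormald, *Models of random regular graphs*, in Surveys in Combinatorics (1999).
10. B. Rubin, *Norm estimates for k-plane transforms and geometric inequalities*, arXiv:1801.00186.
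11. B. Klartag, O. Regev, *Quantum one-way communication can be exponentially stronger than classical communication*, STOC (2011).
12. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press (1997), Chapter 5.
13. J. Shearer, *A note on bipartite subgraphs of triangle-free graphs*, Random Struct. Algorithms 3 (1992).
14. P. Klein, N. Young, *On the number of iterations for Dantzig–Wolfe optimization and packing-covering approximation algorithms*, SIAM J. Comput. 44 (2015).
15. K. Joag-Dev, F. Proschan, *Negative association of random variables with applications*, Ann. Statist. 11 (1983).
16. G. Andrews, R. Askey, R. Roy, *Special Functions*, Cambridge University Press (1999), Section 6.8.
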